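# Ac fluxon depinning in a Josephson junction array: Threshold, voltage and a Melnikov criterion in the anticontinuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluxon depinning in a damped, ac-driven ring of Josephson junctions is studied analytically for weak coupling $\kappa$. We prove that the fluxon ratchet survives as $\kappa\to0$: for every damping and every frequency, suitable zero-mean biharmonic drives transport a fluxon at all sufficiently small $\kappa$. Under two conditions on a single junction, we find the depinning threshold with an error $O(\kappa^2)$ and the leading term of the voltage drop, uniformly up to the threshold. A Melnikov-type integral gives sufficient conditions for regular and for chaotic depinning. For the biharmonic drives constructed here the depinning is regular, however small the damping.

## I. Introduction

A parallel array of small Josephson junctions is described by the discrete sine-Gordon (DSG) equation. A periodic bias with zero mean but broken temporal symmetry can move a trapped fluxon in a preferred direction. This ratchet effect has been observed in long junctions [1] and studied numerically in arrays [2], where the bias must exceed a depinning threshold.

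The highly discrete case was examined by Zolotaryuk [3], following work on single-harmonic driving [4]. His computations found moving fluxons at couplings as small as $\kappa\approx0.09$. They showed depinning through chaos, by type-I intermittency or by period doubling, and destruction of the fluxon when the drive becomes too strong. He posed the problem of finding the threshold analytically for $\kappa\ll1$, where the collective-coordinate form of the Melnikov method does not apply. The later collective-coordinate theory of Sánchez-Rey *et al.* [5] is quantitatively accurate for $\kappa>1$ and only qualitative below that. Recent Melnikov analysis of driven kinks [6] also relies on such a reduction.

More is known about autonomous lattices. Erneux and Nicolis [7] described weakly coupled bistable fronts by expanding around a limit point of one cell. Square-root laws for the front speed were derived in Refs. [8,9]. The reduction of weakly coupled units near a saddle-node to Riccati equations is familiar in neuroscience [10]. We borrow this idea and apply it, with proofs, to a periodic orbit of a junction with inertia. Rigorous ratchet results exist for one particle under slow driving [11]. We know of none for the strongly discrete DSG equation.

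The aim of this paper is to supply such a theory. Theorems 1–3 give the threshold, the voltage and a criterion for chaos in terms of one uncoupled junction. Theorem 4 verifies the hypotheses of the regular case for biharmonic drives at arbitrary damping and frequency, which makes the existence of the ratchet unconditional.

Section II introduces the model. The standing fluxon and its threshold are treated in Sec. III, and the moving fluxon in Sec. IV. The biharmonic drives are constructed in Sec. V. Section VI discusses the results and their limits.

## II. The model

We consider a ring of $N\ge3$ junctions containing one fluxon:

$$\ddot\phi_n-\kappa\Delta\phi_n+\sin\phi_n+\alpha\dot\phi_n+E(t;\mu)=0,\qquad \phi_{n+N}=\phi_n+2\pi. \tag{1}$$

Here $\Delta\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$ and $\alpha>0$. The bias is analytic, has period $T=2\pi/\omega$, and depends on a control parameter $\mu$. The main example is

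$$E=E_1\cos\omega t+E_2\cos(2\omega t+\theta), \tag{2}$$

where $\mu$ may be an amplitude, the phase shift, or a combination of them. By the voltage drop $V$ we mean any limit point of $(Nt)^{-1}\sum_{n=1}^N\phi_n(t)$ as $t\to\infty$. Brackets $\langle\cdot\rangle$ denote the average over a period. Constants may depend on $N$, $\alpha$ and the family of drives.

Suppose that for $\kappa=\mu=0$ a single junction has a $T$-periodic solution $u(t)$ with Floquet multiplier 1. The second multiplier is then $\Lambda=e^{-\alpha T}$. The linearized equation has solutions $p(t)$ and $e^{-\alpha t}\psi(t)$, with $p$ and $\psi$ periodic. We normalize their Wronskian by

$$\psi\dot p-\dot\psi p+\alpha\psi p=1, \tag{3}$$

and put

$$b=-\langle\psi\,\partial_\mu E(t;0)\rangle,\qquad c=\langle\psi\rangle,\qquad d=\langle\psi p\rangle .$$

**Condition I.** The numbers $\langle\psi p^2\sin u\rangle$, $b$ and $c$ are nonzero.

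Thus $u$ undergoes a generic tangential bifurcation, which is shifted by a dc bias. We use the freedom $(p,\psi)\to(kp,\psi/k)$ to set $\langle\psi p^2\sin u\rangle=2$. Reversing $\mu$ if necessary, we take $b>0$. The symmetry $(\phi_n,E)\to(2\pi-\phi_{1-n},-E)$ reverses $c$, so we also take $c>0$.

**Condition II.** At $\kappa=\mu=0$, every solution other than $u$ that tends to $u$ as $t\to-\infty$ tends to $u+2\pi$ as $t\to+\infty$, and does not do so exponentially fast.

In other words, a junction that leaves $u$ makes one phase slip and locks again.

## III. Floquet analysis of the standing fluxon

Let $m_n=\lceil n/N\rceil$ and $D_n=\Delta m_n$. With indices taken modulo $N$, we have $D_0=1$, $D_1=-1$, and $D_n=0$ otherwise. We call junction 0 the *front* and junction 1 the *rear*. Introduce Floquet coordinates by

$$w_n=\phi_n-u-2\pi m_n=x_np+y_n\psi,\qquad \dot w_n=x_n\dot p+y_n(\dot\psi-\alpha\psi).$$

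By Eq. (3), the system (1) is equivalent to

$$\dot x_n=\psi R_n,\qquad \dot y_n=-\alpha y_n-pR_n, \tag{4}$$

$$R_n=\kappa\Delta\phi_n-E(t;\mu)+E(t;0)+\tfrac12w_n^2\sin u+O(w_n^3).$$

We use the scaling

$$\eta=\sqrt{2\pi c\kappa},\qquad \mu=-\nu\eta^2/b,\qquad x_n=\eta X_n,\qquad y_n=\eta^2Y_n .$$

For bounded $X$, $Y$ and $\nu$,

$$\frac{R_n}{\eta^2}=\frac{D_n}{c}+\frac{\nu}{b}\partial_\mu E+\tfrac12p^2X_n^2\sin u+\eta\Big[\frac{p\,\Delta X_n}{2\pi c}+O(X_n)\Big]+O(\eta^2).$$

Integrate Eq. (4) over one period, and denote the new values by a bar. At order $\eta^0$, $\bar Y_n-\Lambda Y_n$ is a quadratic polynomial in $X_n$. We remove it by shifting $Y_n$ by $(1-\Lambda)^{-1}$ times this polynomial. The period map becomes

$$\bar X_n=X_n+\eta T(X_n^2+D_n-\nu)+\eta^2F_n,\qquad \bar Y_n=\Lambda Y_n+\eta G_n . \tag{5}$$

The functions $F_n$ and $G_n$ are analytic in $(X,Y,\nu,\eta)$. The expansion of $R_0$ also gives

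$$F_0=\frac{Td}{2\pi c}(X_{-1}+X_1)\quad\text{at }X_0=\eta=0. \tag{6}$$

**Theorem 1.** *Assume Condition I. For small $\kappa$ there is a threshold*

$$\mu_c(\kappa)=-\frac{2\pi c}{b}\,\kappa+\frac{(1+\sqrt2)\,d\,\sqrt{2\pi c}}{b}\,\kappa^{3/2}+O(\kappa^2) \tag{7}$$

*with the following property. Fix $\nu_0\in(0,1)$ and let $\nu\in[\nu_0,2]$. Consider the $T$-periodic standing fluxons with $(X,Y)$ in a large fixed ball and $X_n<0$ for $n\ne0$. For $\mu<\mu_c$ there are exactly two, one asymptotically stable and one a saddle. They merge at $\mu_c$ in a generic tangential bifurcation, and none exists for $\mu>\mu_c$. The critical eigenvector is localized on the front up to $O(\eta)$.*

*Proof.* The implicit function theorem solves all fixed-point equations of (5) except the one for $X_0$. It gives $Y=O(\eta)$ and $X_n=-\sqrt{\nu-D_n}+O(\eta)$ for $n\neq0$. The remaining equation is

$$X_0^2+1-\nu+\eta F(X_0,\nu,\eta)=0,$$

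where $F(0,1,0)=-(1+\sqrt2)d/(2\pi c)$ by Eq. (6). Its left side is strictly convex in $X_0$ and strictly decreasing in $\nu$. It therefore has a single nondegenerate fold, at $X_0=O(\eta)$ and

$$\nu_c=1-\frac{(1+\sqrt2)d}{2\pi c}\,\eta+O(\eta^2).$$

This is Eq. (7).

The off-diagonal blocks of the Jacobian of (5) are $O(\eta^2)$ and $O(\eta)$. Hence $N$ multipliers equal $\Lambda+O(\eta)$. The others are the eigenvalues of a matrix $I+2\eta T\,\mathrm{diag}(X_n)+O(\eta^2)$. Those belonging to $n\ne0$ lie inside the unit circle. The last one is real and simple, and its eigenvector is the $X_0$ direction up to $O(\eta)$. It equals 1 only at the fold. By continuity it is below 1 on the branch $X_0\approx-\sqrt{\nu-1}$ and above 1 on the other branch. ∎

## IV. Asymmetric fluxon depinning

### A. Voltage drop as a function of the bias

Put $\lambda=\mu/\mu_c=\nu/\nu_c$. For $0<\lambda<1$ the fluxon has lost its standing state, while an isolated junction is still locked. For $\tau_1,\dots,\tau_{N-1}\ge3/2$ define

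$$\rho_1=\sqrt{1+\lambda}\,\coth\big(\sqrt{1+\lambda}\,\tau_1\big),$$

$$\rho=\sqrt\lambda\,\coth\Big[\sqrt\lambda\,(\tau_2+\dots+\tau_{N-1})+\operatorname{arcoth}\frac{\rho_1}{\sqrt\lambda}\Big],$$

$$H(\tau_1,\dots,\tau_{N-1})=\frac{1}{\sqrt{1-\lambda}}\Big[\frac\pi2+\arctan\frac{\rho}{\sqrt{1-\lambda}}\Big]. \tag{8}$$

These formulas describe a solution of $X'=X^2+D-\lambda$ that starts at $-\infty$. It spends time $\tau_1$ with $D=-1$ and time $\tau_2+\dots+\tau_{N-1}$ with $D=0$, reaching $-\rho$. With $D=1$ it then needs time $H$ to reach $+\infty$.

We have $|\partial H/\partial\rho|=(\rho^2+1-\lambda)^{-1}\le1$ and

$$\Big|\frac{\partial\rho}{\partial\tau_j}\Big|\le\rho^2-\lambda\le\frac{1}{(\tau_2+\dots+\tau_{N-1})^2}.$$

Therefore

$$\sum_j\Big|\frac{\partial H}{\partial\tau_j}\Big|\le\frac{4(N-1)}{9(N-2)^2}\le\frac89 . \tag{9}$$

Since $H\ge\pi/2$, the equation $\tau=H(\tau,\dots,\tau)$ has a unique solution $\tau\ge3/2$. We denote it by $\mathcal T_N(\lambda)$.

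**Theorem 2.** *Assume Conditions I and II, and fix $\lambda_0,\sigma\in(0,1)$. For all sufficiently small $\kappa$ and all $\lambda\in[\lambda_0,1)$, every solution with*

$$-2\eta<x_n(0)<-\tfrac12\sqrt{\lambda_0}\,\eta,\qquad |y_n(0)|<\eta^2$$

*is a moving fluxon. The junctions $0,-1,-2,\dots$ slip by $2\pi$ one after another, and no other slips occur. The voltage drop satisfies*

$$\Big|\frac{V}{V_0}-1\Big|<\sigma,\qquad V_0=\frac{2\pi\sqrt{2\pi c\kappa}}{N\,\mathcal T_N(\mu/\mu_c)} . \tag{10}$$

*For fixed $\lambda$, this remains true if a $T$-periodic function of size $O(\kappa^{3/2})$ is added to $E$.*

As $\lambda\to1$, Eq. (8) gives $\mathcal T_N=\pi/\sqrt{1-\lambda}+O(1)$. Near the threshold the law (10) thus reads

$$V_0\simeq\frac2N\sqrt{b(\mu-\mu_c)}.$$

*Proof.* We use the slow time $\tau=\eta t$. A large constant $L$ is chosen before $\eta$, and $o(1)$ refers to $\eta\to0$ at fixed $L$.

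*Step 1: local estimates.* As long as $\Delta\phi_n$ stays bounded, Eq. (4) gives, for a junction near $u$ modulo $2\pi$,

$$\bar x=x+Tx^2+O(|x|^3+|xy|+y^2+\eta^2),\qquad \bar y=\Lambda y+O(x^2+y^2+\eta^2). \tag{11}$$

The bound on $\Delta\phi_n$ is fixed by the size of the unstable set of $u$. The induction below preserves it.

Choose $K$ large and then $r$ small, and call the set

$$|x|\le r,\qquad |y|\le K(x^2+\eta^2)$$

the *horn*. In the horn, $|\bar y|\le\frac12(1+\Lambda)K(x^2+\eta^2)$, while $x^2+\eta^2$ changes by a factor $1+O(r)$. An orbit can therefore leave the horn only through $x=r$. For large $L$ we also have

$$\tfrac12Tx^2\le\bar x-x\le2Tx^2\qquad\text{if }L\eta\le|x|\le r. \tag{12}$$

Put $a=\sqrt{\lambda_0}/2$. Call a state *admissible* if all junctions lie in the horn with $-L\le X_n\le-a$. The initial data are admissible.

*Step 2: one hop.* Start from an admissible state. Until $X_0$ reaches $L$, the map (5) is an Euler scheme for the uncoupled equations

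$$X_n'=X_n^2+D_n-\nu. \tag{13}$$

We call this the *slow stage*. For $n\ne0$, Eq. (13) is contracting on $X_n\le-a$ and has its stable equilibrium strictly below $-a$. The error in these components is therefore $O(\eta)$ uniformly in time.

The slow stage lasts at least $\arctan L-o(1)>3/2$. Its finiteness is shown in Steps 3 and 4. At its end, each $X_n$ with $n\ne0$ lies in $[-2,-a-a_0]$, where $a_0>0$ does not depend on $L$.

The front now performs a *slip*. By Eq. (12), it reaches $x_0\in[r/2,r]$ in a time $t=O(1/(L\eta))$. As $\eta\to0$, any limit of these exit points has its whole backward orbit, under the uncoupled map, in $0<x\le r$, $|y|\le Kx^2$. It thus lies on the unstable curve of $u$.

By Condition II, the forward orbit of such a point approaches $u+2\pi$ along the center manifold. It therefore enters the open set $-r/2<x<0$, $|y|<Kx^2$ around $u+2\pi$, which is forward invariant at $\eta=0$. By compactness it does so in a bounded number of periods. The coupling and the detuning are $O(\eta^2)$, so for small $\eta$ the true front also enters the new horn with $x_0<0$ in a bounded time. By Eq. (12), it reaches $X_0=-L+o(1)$ after a further time $O(1/(L\eta))$. The slip ends at the first period with $X_0\ge-L$.

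During the slip, Eq. (11) shows that the other $x_n$ change by $O(\eta^2)$ per period. The total change of these $X_n$ is $O(1/L)$. For large $L$ the final state is therefore admissible for the fluxon shifted by one site, with front $-1$ and rear $0$. The argument can now be repeated indefinitely.

*Step 3: away from the threshold.* Let $\lambda\le\lambda_1<1$. The front then moves with a speed bounded below, so the durations $\tau^{(k)}$ of the hops are bounded.

After its own slip, a junction is the rear for one hop, has $D_n=0$ for $N-2$ hops, and then becomes the front. Comparison with Eq. (13) gives, for $k>N$,

$$\tau^{(k)}=H(\tau^{(k-N+1)},\dots,\tau^{(k-1)})+O(1/L)+o(1).$$

By Eq. (9),

$$\limsup_k|\tau^{(k)}-\mathcal T_N|=O(1/L)+o(1).$$

Each hop adds $2\pi$ to $\sum_n\phi_n$, which proves Eq. (10) in this range. A change of $E$ by $O(\eta^3)$ is absorbed in the error terms used so far. This proves the last assertion of the theorem.

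*Step 4: near the threshold.* Put $\gamma=\nu_c-\nu\ge0$, and let $(X^*,Y^*)$ be the fold point. Normalize its critical left eigenvector $\ell$ so that the $X_0$ component is 1. Its other $X$ components are $O(\eta)$, and its $Y$ components are $O(\eta^2)$.

Let $\zeta=\ell\cdot(X-X^*,Y-Y^*)$. Let $W$ collect all components of $(X-X^*,Y-Y^*)$ except the $X_0$ component, and use the maximum norm. Equation (5) yields

$$\bar\zeta-\zeta=\eta T\big[\zeta^2+\gamma+O(\eta)(\zeta^2+|W|^2+\gamma)\big]. \tag{14}$$

Put $Q=\sqrt{\zeta^2+\gamma}$, and suppose that $|W|\le Q\le1/10$. The $X$ components of $W$ are multiplied by at most $1-\eta T$, up to an error $\eta T\gamma+O(\eta^2Q)$. The $Y$ components are multiplied by $\Lambda$, up to an error $O(\eta Q)$. Hence

$$|\bar W|\le(1-\eta T/2)\,Q\le\bar Q,$$

where the second inequality follows from Eq. (14). The inequality $|W|\le Q$ is thus preserved, and

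$$\bar\zeta-\zeta=\eta T(\zeta^2+\gamma)(1+O(\eta)). \tag{15}$$

Every admissible state enters this region. Indeed, for $\nu=1$ the front in Eq. (13) needs a time at least $1/r_1-1/a$ to reach $-r_1$. Meanwhile the other coordinates converge exponentially. For a small fixed $r_1$, and $\lambda_1$ close to 1, we therefore have $|W|\le Q$ when $\zeta$ reaches $-r_1$.

For $\gamma>0$, Eq. (15) shows that the passage from $-r_1$ to $r_1$ takes the time $\pi\gamma^{-1/2}(1+O(\eta))+O(1)$. The rest of the hop takes a time bounded independently of $L$ and $\gamma$. Since $\gamma=\nu_c(1-\lambda)$,

$$\tau^{(k)}/\mathcal T_N=1+O(\sqrt{1-\lambda})+o(1).$$

Choosing first $\lambda_1$, then $L$, and then $\eta$ completes the proof. ∎

The sign in Condition II matters. If the junction goes to $u-2\pi$ while $c>0$, the same argument shows that the front slips backward and creates a fluxon–antifluxon pair. This is a mechanism for passing from pinning directly to pair creation, a transition seen numerically in Ref. [3].

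### B. Dynamical properties of depinned trajectories

Let $h(t;s)$ be the single-junction solution that lies on the unstable curve of $u$ and has $x=s\in(0,r]$ at $t=0$. Define the Melnikov-type function

$$M(s)=\int_{-\infty}^{\infty}\psi(t)\,\partial_sh(t;s)\,dt. \tag{16}$$

The integrand is $O(t^{-2})$, as Step 2 below shows. Physically, $M$ measures how the timing of one slip affects the timing of the next.

Let $P$ be the period map on the unstable curve, so that $h(t;P(s))=h(t+T;s)$. Then $M(P(s))P'(s)=M(s)$, and a telescoping sum gives

$$\int_s^{P(s)}M=\int\psi(t)\,[h(t+T;s)-h(t;s)]\,dt=2\pi cT. \tag{17}$$

**Theorem 3.** *Assume Conditions I and II. Identify states that differ by a lattice shift. Let $\kappa$ be sufficiently small, and then let $\mu-\mu_c>0$ be sufficiently small.*

*(i) If $M>0$ everywhere, the moving fluxon is attracted to a smooth invariant two-torus. Successive hops on it obey a circle diffeomorphism, so the motion is not chaotic.*

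*(ii) If $\int_{s_1}^{s_2}M<-4\pi cT$ for some $s_1<s_2$, then for every such $\mu$ the hop-to-hop map has a topological horseshoe, with entropy at least $\ln2$.*

We use the following published result [12; 13, Chap. 12]. Suppose that a periodic orbit undergoes a generic saddle-node bifurcation, with all other multipliers inside the unit circle. Suppose also that its whole unstable manifold returns to it without meeting its strong stable manifold.

The outgoing curve and the incoming strong stable leaves can then be labeled by a smooth phase $\vartheta$, which increases along the motion by 1 per period. The *essential map* $f$ assigns to an outgoing point the phase of the leaf that it reaches. After the orbit disappears, the return map on a solid torus has the form

$$\bar\vartheta=\Omega(\mu)+f(\vartheta)+o(1),\qquad \bar{\mathbf y}=o(1), \tag{18}$$

where the remainders tend to zero in $C^1$ as $\mu\to\mu_c$. If $f$ is an orientation-preserving circle diffeomorphism, there is a smooth attracting invariant torus.

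*Proof.* Set $\nu=\nu_c$. The outgoing curve of the fold lies in the region $|W|\le Q$ near the fold. It makes one slip and arrives at admissible states. By Eq. (15) with $\gamma=0$, these converge to the shifted fold with $\zeta\sim-1/(\eta t)$. The quoted result therefore applies, with $f(\vartheta+1)=f(\vartheta)+1$. We follow a tangent vector along this connection.

*Step 1: cones in the slow stage.* Linearizing Eq. (5) gives

$$\delta\bar X_n=(1+2\eta TX_n)\,\delta X_n+O(\eta^2)\|\delta\|,\qquad \delta\bar Y=\Lambda\,\delta Y+O(\eta)\|\delta\| . \tag{19}$$

Suppose that the front coordinate exceeds all other $X_n$ by at least $1/4$. Consider the cone in which all other components are at most $k\,\delta X_{\rm front}$ in modulus. For any fixed $k>0$ and small $\eta$, this cone is forward invariant by Eq. (19).

The critical eigenvector lies in this cone for arbitrarily small $k$. Hence, at the start of the slip, all other components of the tangent to the outgoing curve are $o(1)\,\delta X_0$. Normalize the tangent there by $\delta x_0=x_0^2$. Then $\delta y_0$ and all $\delta x_n,\delta y_n$ with $n\neq0$ are $o(\eta^2)$.

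*Step 2: the slip.* Let $q$ be the maximum of $|\delta x_n|+|\delta y_n|$ over $n\ne0$ and over the slip. While the front is in the horn, put $A=\delta x_0/x_0^2$ and $B=\delta y_0/x_0^2$. The linearization of the period map (11) gives

$$\bar A=A+O\big(x_0^2+\eta^2/|x_0|\big)A+O(x_0)B+O(\eta^2q/x_0^2),$$

$$|\bar B|\le\tfrac12(1+\Lambda)|B|+O(|x_0A|)+O(\eta^2q/x_0^2).$$

By Eq. (12), on either passage through the horn,

$$\sum x_0^2=O(r),\qquad \sum\frac{\eta^2}{|x_0|}=O(L^{-2}),\qquad \sum\frac{\eta^2}{x_0^2}=O(1/\eta).$$

Summing the inequality for $B$ with the weight $|x_0|$ gives

$$\sum|x_0B|=O(r)\big(|B_{\rm in}|+\max|A|\big)+O(q/\eta),$$

where "in" marks the start of the passage. For small $r$ and large $L$, it follows that $A$ changes by at most $\frac14(|A_{\rm in}|+|B_{\rm in}|)+O(q/\eta)$. Also, $|B|$ stays below a constant times $|A_{\rm in}|+|B_{\rm in}|+q/\eta$.

The excursion between the two horns has bounded duration. Measuring $t$ from it, we have $|x_0|\le C/(1+|t|)$ in the horns. Therefore

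$$|\delta\phi_0(t)|\le \frac{C(1+q/\eta)}{1+t^2}, \tag{20}$$

with $C$ independent of $L$.

For $n\ne0$, we have $\delta R_n=\kappa\,\delta\phi_0+O(\eta q)$ if $n=\pm1$, and $\delta R_n=O(\eta q)$ otherwise. Integrating the linearization of Eq. (4) over the slip gives

$$q\le o(\eta^2)+C\eta^2(1+q/\eta)+Cq/L .$$

Thus $q=O(\eta^2)$, and $1/2\le A\le2$ on the outgoing passage. In particular, the outgoing curve can be parametrized by $s=x_0$.

Now let $s$ range over a compact subset of $(0,r]$. Put $t=0$ at $x_0=s$, and renormalize the tangent by $\delta x_0(0)=1$. As $\eta\to0$, any limit of $\delta\phi_0$ solves the equation linearized about $h(t;s)$ and is bounded as $t\to-\infty$. Such solutions are multiples of $\partial_sh$, because the Wronskian grows like $e^{-\alpha t}$. Hence $\delta\phi_0\to\partial_sh$.

By Eq. (20) and dominated convergence, at the end of the slip

$$\delta x_{-1}=\kappa\,[M(s)+O(1/L)+o(1)], \tag{21}$$

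uniformly in $s$. At that time all $\delta x_n$ are $O(\eta^2)$. The contraction in the $y$ equations makes all $\delta y_n$ of order $O(\eta^3)$. These last two bounds may depend on $L$. In scaled variables, the tangent vector is therefore $O(\eta)$, and

$$\delta X_{-1}=\frac{\eta}{2\pi c}\,[M(s)+O(1/L)+o(1)].$$

*Step 3: approach to the next fold.* The new front starts at $X_{-1}=-1+O(1/L)+o(1)$ and rises to about $-1/2$ in one unit of slow time. All other coordinates stay below $-1+O(1/L)+o(1)$.

Suppose that $|M(s)|$ is bounded below, and take $L$ large. By Eq. (19), during this unit of time $\delta X_{-1}$ keeps its sign and its order of magnitude. Afterwards, the tangent vector multiplied by $\operatorname{sign}M(s)$ stays in a cone of Step 1, with $k$ independent of $\eta$.

Near the fold, the tangent spaces of the strong stable leaves approach $\delta\zeta=0$. A vector in the cone thus crosses the leaves in the direction of increasing phase. It follows that $f'$ has the sign of $M(s)$. In case (i) this gives $f'>0$ on a whole fundamental interval, and the quoted result proves the assertion.

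*Step 4: the horseshoe.* In case (ii), put $s_3=P^2(s_2)$. After pulling back by $P$, we may assume that $s_3\le r$. By Eq. (17), $\int_{s_1}^{s_3}M<0$.

As $s$ varies, the ends of the slips differ by a bounded number of periods, since $\delta(1/x_0)$ is bounded. We may therefore integrate Eq. (21) over $[s_1,s_3]$ at a common time. Differences of two orbits obey Eq. (19), with $2X_n$ replaced by the sum of their coordinates, so Step 3 applies to them as well. The point $s_3$ thus reaches a leaf of smaller phase than $s_1$. The same holds for the nearby point that is the second lattice iterate of $s_2$.

Consequently $f(\vartheta_1)-f(\vartheta_2)>2$ for some $\vartheta_1<\vartheta_2$. Subtracting an integer from $\vartheta_2$, we may assume that $\vartheta_2<\vartheta_1+1$. There are then two disjoint closed arcs, one inside $(\vartheta_1,\vartheta_2)$ and one inside $(\vartheta_2,\vartheta_1+1)$, whose images under $f$ both have length greater than 2.

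By Eq. (18), whatever the value of $\Omega$, a path crossing either arc is mapped to a path crossing both. Every sequence of the two arcs is therefore realized by an orbit. ∎

Case (ii) is a version of the "big lobe" condition of Ref. [12]. What is new is its expression through the single-junction integral (16).

## V. Fluxon dynamics under the biharmonic drive

It remains to produce drives that satisfy the hypotheses. We use a strong second harmonic, which acts on the junction as four weak kicks per period. The first harmonic sets the phases of these kicks. Stationary-phase asymptotics for a junction without inertia were developed in Ref. [14].

**Theorem 4.** *For every $\alpha>0$ and $\omega>0$ there is a family of drives (2) that satisfies Conditions I and II, with $c>0$ and $M>0$.*

*Consequently, for every $N\ge3$ and all sufficiently small $\kappa$, a fluxon is transported for an open set of parameters $(E_1,E_2,\theta)$ and an open set of initial data. Along the family, the threshold is given by Eq. (7), the voltage by Eq. (10), and the depinning is regular.*

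*Proof.* For a large integer $l$, put

$$\xi=2\pi l\cos2\omega t+\chi_1\cos\omega t+\chi_2\sin\omega t,\qquad E=-\ddot\xi-\alpha\dot\xi .$$

Up to a shift of time, $E$ has the form (2). For a single junction, $z=\phi-\xi$ obeys

$$\ddot z+\alpha\dot z+\sin(z+\xi)=0 .$$

*Step 1: the kicks.* Let $\varepsilon=1/(2\omega\sqrt l)$, and let $J(t)$ be the periodic solution of

$$\dot J+\alpha J=e^{i\xi}/\varepsilon .$$

By the van der Corput lemma [15], $J$ and its derivatives with respect to $\chi=(\chi_1,\chi_2)$ are bounded uniformly in $l$. By stationary phase [15], for $t\notin(T/4)\mathbb Z$,

$$J(t)\to J_\infty(t)=\sum_{jT/4<t}k_j\,e^{-\alpha(t-jT/4)},$$

together with these derivatives. Here $k_{j+4}=k_j$ and

$$k_0=e^{i(\chi_1-\pi/4)},\quad k_1=e^{i(\chi_2+\pi/4)},\quad k_2=e^{-i(\chi_1+\pi/4)},\quad k_3=e^{i(\pi/4-\chi_2)}.$$

In particular,

$$\langle J_\infty\rangle=\frac{2}{\alpha T}\big(e^{-i\pi/4}\cos\chi_1+e^{i\pi/4}\cos\chi_2\big).$$

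This function has a nondegenerate zero at $\chi^*=(\pi/2,-\pi/2)$. For real $\Gamma$ in a bounded interval, we can therefore choose $\chi(\Gamma)=\chi^*+o(1)$, analytic in $\Gamma$, such that exactly

$$\langle J\rangle=\varepsilon\Gamma . \tag{22}$$

The derivatives of $\chi(\Gamma)$ are $O(\varepsilon)$.

At $\chi^*$ we have $k_j=(-i)^je^{i\pi/4}$, so $J_\infty(t+T/4)=-iJ_\infty(t)$. Hence $\langle J^2\rangle\to0$.

*Step 2: the period map.* Define $U$ by the first of the following exact equations:

$$\dot z=-\varepsilon\,\mathrm{Im}(e^{iz}J)+\varepsilon^2U,$$

$$\dot U=-\alpha U-\tfrac12\mathrm{Im}(e^{2iz}J^2)+\varepsilon U\,\mathrm{Re}(e^{iz}J). \tag{23}$$

A sufficiently wide strip $|U|\le C$ is forward invariant. In it, $Z=z+\varepsilon^2U/\alpha$ satisfies

$$\dot Z=-\varepsilon\,\mathrm{Im}(e^{iz}J)-\frac{\varepsilon^2}{2\alpha}\mathrm{Im}(e^{2iz}J^2)+O(\varepsilon^3).$$

Put $S(t)=\int_0^tJ$, and insert $z(t)=z(0)-\varepsilon\,\mathrm{Im}(e^{iz(0)}S)+O(\varepsilon^2)$. The correction to the first term is

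$$\varepsilon^2\,\mathrm{Re}(e^{iz}J)\,\mathrm{Im}(e^{iz}S)=\frac{\varepsilon^2}{2}\big[\mathrm{Im}(e^{2iz}JS)+\mathrm{Im}(J^*S)\big].$$

By Eq. (22), $\int_0^TJS=S(T)^2/2=O(\varepsilon^2)$. We obtain

$$\bar Z=Z+\varepsilon^2T\,[\beta-\Gamma\sin Z+o(1)],\qquad \beta=\tfrac12\big\langle\mathrm{Im}(J_\infty^*S_\infty)\big\rangle . \tag{24}$$

The remainder tends to zero with any fixed number of derivatives in $(Z,U,\Gamma)$.

To compute $\beta$, let $g=e^{-\alpha T/4}$. On $(0,T/4)$ we have $J_\infty=J_0e^{-\alpha t}$, where $J_0=k_0/(1-ig)$. Since $\langle J_\infty\rangle=0$, we may add a constant to $S_\infty$ so that $S_\infty(t+T/4)=-iS_\infty(t)$. This gives

$$S_\infty(t)=\frac{J_0}{\alpha}\Big[1-e^{-\alpha t}-\frac{(1-g)(1-i)}2\Big]$$

on the same interval. Therefore

$$\beta=\frac{(1-g)^2}{\alpha^2T(1+g^2)}=\frac{1-\operatorname{sech}(\alpha T/4)}{\alpha^2T}>0. \tag{25}$$

*Step 3: the conditions.* The period map contracts $U$ by the factor $\Lambda+O(\varepsilon)$, and it is $O(\varepsilon^2)$-close to the identity in $Z$. The graph transform [16] gives an attracting invariant circle $U=\mathcal U(Z,\Gamma)$. Its derivatives up to any fixed order are bounded uniformly in $l$. On this circle, Eq. (24) holds with a remainder that is small in $C^2$.

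Fix $l$ large. There is then a value $\Gamma_*=\beta+o(1)$ at which the bracket in Eq. (24) has a single zero modulo $2\pi$. This zero is a nondegenerate minimum near $Z=\pi/2$, and it unfolds transversally with $\mu=\Gamma_*-\Gamma$. Thus $\langle\psi p^2\sin u\rangle$ and $b$ are nonzero. With our normalization, $p$ points toward increasing $Z$ and $b>0$. The bracket is positive everywhere else, so the unstable set runs once around the circle. This is Condition II.

For a vector tangent to the circle, Eq. (23) gives $\delta\phi(t)=\delta Z(0)(1+O(\varepsilon))$ throughout a period. Hence $p>0$ and $\partial_sh>0$ at all times. Finally, Eq. (3) is a first-order equation for $\psi/p$, whose periodic solution is

$$\psi(t)=p(t)\int_t^\infty\frac{e^{-\alpha(t'-t)}}{p(t')^2}\,dt'>0 .$$

Thus $c>0$ and $M>0$. The remaining assertions follow from Theorems 1, 2 and 3(i). The set of drives is open by the last statement of Theorem 2. ∎

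The amplitudes of these drives are

$$E_2=4\pi l\,\omega\sqrt{\alpha^2+4\omega^2},\qquad E_1=\pi\omega\sqrt{(\alpha^2+\omega^2)/2}+o(1).$$

The integer $l$ is fixed before $\kappa$, so the amplitudes stay bounded as $\kappa\to0$.

## VI. Discussion and conclusions

We have shown that there is no minimal coupling for the fluxon ratchet. At any damping and frequency, including the values $\alpha=0.1$ and $\omega=0.35$ used in Ref. [3], a biharmonic drive can move a fluxon that occupies a single cell. An isolated junction under the same drive remains locked at zero voltage.

Equation (7) gives the tangential depinning curve analytically at small coupling, which was the problem raised in Ref. [3]. The curve ends at a bifurcation of the single junction. Transport takes place in an adjacent window whose width is of order $\kappa$, and the voltage there is of order $\sqrt\kappa$. Its profile $1/\mathcal T_N$ depends only on the number of junctions.

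Depinning need not pass through chaos, even in an underdamped array. The long pauses between hops, of length proportional to $(\mu-\mu_c)^{-1/2}$, occur in both cases of Theorem 3. They are therefore not by themselves a sign of chaotic intermittency. The function $M$ provides a test that needs neither collective coordinates nor weak damping.

The results have several limits:

- The admissible range of $\kappa$ is not explicit.
- The drives of Theorem 4 have $E_2\gg E_1$. Conditions I and II have not been checked for the drives with $E_1=E_2\approx0.27$ simulated in Ref. [3].
- Theorem 3(ii) is a sufficient condition for a chaotic invariant set, which need not be an attractor. We have not exhibited a drive that satisfies it. The two cases of Theorem 3 are also not exhaustive.
- The period-doubling route is not treated.

The second and third points reduce to questions about one driven pendulum and are a natural next step.
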